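\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\bx}{box}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Lattices of Almost Linear Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1988, F\"uredi and Kahn conjectured that the largest order dimension of an $n$-element lattice is $\Theta(\sqrt n)$, and left open whether it is even $o(n)$. We settle both problems. The conjecture is false, and the correct exponent is $1$: for every $\varepsilon>0$ there are arbitrarily large $n$-element lattices of dimension at least $n^{1-\varepsilon}$, with height bounded in terms of $\varepsilon$. On the other hand, every $n$-element lattice has dimension $O(n\log\log n/\log n)$. Thus the smallest lattice of dimension at least $d$ has $d^{1+o(1)}$ elements, but more than linearly many.
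\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lattice Dimension and Size}

All posets in this paper are finite. A \emph{realiser} of a poset $P$ is a non-empty family of linear extensions such that $x\le y$ holds in $P$ exactly when it holds in each member of the family. The \emph{dimension} $\dim(P)$ is the size of a smallest realiser. Hiraguchi~\cite{Hir} proved that a poset with $n\ge4$ elements has dimension at most $n/2$. Equality holds for the \emph{standard example} of order $k\ge3$, which consists of the $1$-element and $(k-1)$-element subsets of a $k$-set.

A \emph{lattice} is a poset in which any two elements $x,y$ have a least upper bound $x\vee y$ and a greatest lower bound $x\wedge y$. A lattice that contains the standard example of order $k$ has at least $2^k$ elements, so one expects lattices of large dimension to be much larger than posets of large dimension. Let $F(n)$ be the largest dimension of a lattice with at most $n$ elements. Ganter, Nevermann, Reuter and Stahl~\cite{GNRS} showed that $F(n)$ grows faster than $\log n$. F\"uredi and Kahn~\cite{FK88} used projective planes to prove that
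\begin{equation}\label{old}
F(n)\ge\Omega(\sqrt n/\log n).
\end{equation}
They conjectured that the smallest lattice of dimension $d$ has $\Theta(d^2)$ elements, that is,
\begin{equation}\label{conj}
F(n)=\Theta(\sqrt n),
\end{equation}
and they came close to proving this for lattices of height $3$. (The \emph{height} is the number of elements in a longest chain, minus one.)

The conjecture is closely tied to the relationship between dimension and degree. If the comparability graph of a poset has maximum degree $\Delta$, then its dimension is $O(\Delta\log^2\Delta)$, again by work of F\"uredi and Kahn~\cite{FK86}. Scott and Wood~\cite{SW} lowered this bound to $\Delta\log^{1+o(1)}\Delta$, and Groenland, Montgomery, Nenadov and Sauermann~\cite{GMNS} recently obtained the optimal bound $O(\Delta\log\Delta)$. Two elements of a lattice have at most one common upper cover. Hence the cover graph has average degree $O(\sqrt n)$, and in height $3$ so does the comparability graph.

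Our main result disproves \eqref{conj} and determines the true exponent:
\begin{equation}\label{main}
F(n)=n^{1-o(1)}.
\end{equation}
Theorem~\ref{lower} gives a stronger statement.

\subsection{A Sublinear Upper Bound}

F\"uredi and Kahn~\cite{FK88} pointed out that they could not decide even whether $F(n)=o(n)$. We know of no later solution to this problem, and of no earlier improvement to the exponent in \eqref{old}. In view of \eqref{main} one might suspect that $F(n)$ is linear. Our second result (Theorem~\ref{upper}) shows that it is not:
\begin{equation}\label{second}
F(n)\le O\left(\frac{n\log\log n}{\log n}\right).
\end{equation}
So the least size of a lattice of dimension at least $d$ lies between $\Omega(d\log d/\log\log d)$ and $d^{1+o(1)}$.

\subsection{Lattice Dimension and Height}

For each fixed $\varepsilon>0$, the lattices of dimension at least $n^{1-\varepsilon}$ that we construct have bounded height. The bound must depend on $\varepsilon$, since the method behind \eqref{second} also shows that lattices of fixed height $h\ge2$ have dimension $O(n^{1-1/(h-1)}\log n)$; see Theorem~\ref{height}. Thus the extremal exponent is less than $1$ for every fixed height, and tends to $1$ as the height grows.

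\subsection{Related Work}

Bir\'o, Hamburger and P\'or~\cite{BHP} proved that $n$-element posets excluding a fixed standard example have dimension $o(n)$; see Hodor, Micek and Trotter~\cite{HMT} for recent quantitative work on such posets. This covers lattices of bounded height, but a general lattice can contain a standard example of order $\log_2n$. Adiga, Bhowmick and Chandran~\cite{ABC} proved that $\dim(P)\le2\bx(G)$, where $\bx(G)$ is the boxicity of the comparability graph of $P$. So \eqref{main} also gives lattices whose comparability graphs have boxicity $n^{1-o(1)}$.

Several ideas in the proofs come from other areas. The graph in Section~\ref{seclower} is inspired by G\"o\"os's work~\cite{Goos} on the clique versus independent set problem, which uses the fact that two lines of a projective plane meet. We need to control triangles, and so use planes in projective $3$-space. The proof of Lemma~\ref{independent} adapts the technique of G\"o\"os, Lovett, Meka, Watson and Zuckerman~\cite{GLMWZ} for restricting a dense set until its marginals are spread out. Sampling from a graph with few maximal independent sets is a familiar device in Ramsey theory; see~\cite{MV}. Finally, Munro, Sandlund and Sinnamon~\cite{MSS} used a greedy decomposition of a lattice by principal ideals to design data structures, and we use a decomposition of that kind in Section~\ref{secupper}.

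\section{Tools}

Logarithms are natural, and $[n]:=\{1,\dots,n\}$. For an element $x$ of a poset $P$, write $\up x:=\{y:y\ge x\}$ and $\dn x:=\{y:y\le x\}$. For $X,Y\subseteq P$, let $\dim(X,Y)$ be the least number of linear extensions of $P$ such that, whenever $x\in X$ and $y\in Y$ satisfy $x\not\le y$, one of these extensions puts $y$ before $x$. This quantity is subadditive in each argument, and $\dim(P,P)=\dim(P)$ if $|P|\ge2$.

\begin{lem}\label{pullback}
Let $\varphi\colon P\to K$ be an order-preserving map of posets. Suppose that $\varphi(x)\not\le\varphi(y)$ whenever $x\in X$, $y\in Y$ and $x\not\le y$. Then $\dim(X,Y)\le\dim(K)$.
\end{lem}

\begin{proof}
For each member of a realiser of $K$, order the elements of $P$ by their images, and break ties using a fixed linear extension of $P$.
\end{proof}

Taking $\varphi$ to be the indicator function of $\up x$ gives $\dim(\{x\},P)\le1$. The next lemma is the random ordering argument of F\"uredi and Kahn, in the form that we need.

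\begin{lem}[\cite{FK86}]\label{degree}
Let $P$ have $n\ge2$ elements, and let $X,Y\subseteq P$. If $|\up x\cap Y|\le\Delta$ for each $x\in X$, then $\dim(X,Y)\le\lceil2(\Delta+1)\log n\rceil$.
\end{lem}

\begin{proof}
List $Y$ in random order. For $z\in P$, let $\varphi(z)$ be the position of the first element of $\up z\cap Y$, or $\infty$ if there is none. This map is order-preserving, so it gives a linear extension as in Lemma~\ref{pullback}. If $x\in X$, $y\in Y$ and $x\not\le y$, then with probability at least $1/(\Delta+1)$ the element $y$ is listed before all of $\up x\cap Y$, in which case $\varphi(y)<\varphi(x)$. Repeat independently $\lceil2(\Delta+1)\log n\rceil$ times, and take a union bound over the fewer than $n^2$ pairs.
\end{proof}

We use two classical results.

\begin{lem}[\cite{Hir}; see \cite{Trotter}]\label{width}
Every non-empty poset $P$ has an antichain of size at least $\dim(P)$.
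\end{lem}

\begin{lem}[Weil; see {\cite[Theorem 5.38]{LN}}]\label{weil}
Let $\psi$ be a non-trivial additive character of $\FF_Q$, and let $f\in\FF_Q[y]$ have degree $e\ge1$ coprime to $Q$. Then $\bigl|\sum_{y\in\FF_Q}\psi(f(y))\bigr|\le(e-1)\sqrt Q$.
\end{lem}

Our lattices come from \emph{oriented graphs}, that is, digraphs with no loops and no directed $2$-cycles. Let $D$ be an oriented graph with vertex set $V$. Write $u\to w$ if $uw$ is an arc. Let $N(u)$ and $N^-(u)$ be the sets of out-neighbours and in-neighbours of $u$. For $I\subseteq V$ put $N(I):=\bigcap_{u\in I}N(u)$, where $N(\emptyset):=V$. The family
\[
\LL(D):=\{N(I):I\subseteq V\}
\]
contains $V$ and is closed under intersection, so it is a lattice under inclusion.

A set of vertices is \emph{independent} if it contains no arc, and \emph{acyclic} if it contains no directed cycle. Let $\alpha(D)$ be the size of a largest acyclic set. A \emph{ladder} of length $s$ consists of vertices $u_1,\dots,u_s,w_1,\dots,w_s$, not necessarily distinct, such that
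\[
u_i\to w_j\quad\text{for all }i<j,\qquad\text{and}\qquad u_i\not\to w_i\quad\text{for all }i.
\]
Restricting to a subset of the indices gives another ladder.

\begin{lem}\label{lattice}
Every oriented graph $D$ with $k$ vertices satisfies $\dim(\LL(D))\ge k/\alpha(D)$. If $D$ has no ladder of length $\ell$, then $\LL(D)$ has height less than $\ell$ and at most $(k+1)^\ell$ elements.
\end{lem}

\begin{proof}
For each vertex $v$, let $y_v:=N(v)$, and let $x_v$ be the smallest member of $\LL(D)$ that contains $v$. Then $x_v\subseteq y_u$ if and only if $u\to v$. In particular $x_v\not\subseteq y_v$, so in any realiser some linear extension $\prec$ has $y_v\prec x_v$. For a fixed $\prec$, the vertices $v$ with $y_v\prec x_v$ form an acyclic set, since an arc $u\to v$ between two of them gives $x_v\preceq y_u\prec x_u$. This proves the first claim.

Let $C_0\supsetneq C_1\supsetneq\dots\supsetneq C_s$ be a chain in $\LL(D)$. For each $i\in[s]$, choose $w_i\in C_{i-1}\setminus C_i$, and then choose $u_i$ with $C_i\subseteq N(u_i)$ and $w_i\notin N(u_i)$. This is a ladder, so $s<\ell$. Consequently each member of $\LL(D)$ is an intersection of fewer than $\ell$ out-neighbourhoods.
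\end{proof}

The \emph{substitution} $D[E]$ of oriented graphs has vertex set $V(D)\times V(E)$, where $(u,u')\to(w,w')$ if either $u\to w$, or $u=w$ and $u'\to w'$. It is again an oriented graph. Define
\[
\gamma(D):=\max_{v\in V(D)}\bigl|\{N(v)\cap N(I):I\subseteq N^-(v)\}\bigr|.
\]
This measures the complexity of the arcs from the in-neighbours of a vertex to its out-neighbours. The point of the next lemma is that $|\LL(D)|$ enters (b) only as an additive term.

\begin{lem}\label{subst}
Let $D$ and $E$ be oriented graphs.
\begin{enumerate}
\item[(a)] $\alpha(D[E])\le\alpha(D)\,\alpha(E)$.
\item[(b)] $|\LL(D[E])|\le|\LL(D)|+|V(D)|\,\gamma(D)\,|\LL(E)|$.
\item[(c)] If neither $D$ nor $E$ has a ladder of length $\ell$, then the length of a ladder in $D[E]$ is bounded by a function of $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An acyclic set in $D[E]$ projects to an acyclic set in $D$, and meets each copy of $E$ in an acyclic set.

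(b) Let $W\subseteq V(D[E])$ have projection $U\subseteq V(D)$. For $v\in U$, let $W_v:=\{v':(v,v')\in W\}$. If $v\notin U$, then $(v,v')\in N(W)$ exactly when $v\in N_D(U)$. If $v\in U$, then $(v,v')\in N(W)$ exactly when $U\setminus\{v\}\subseteq N_D^-(v)$ and $v'\in N_E(W_v)$. Since $D$ has no $2$-cycle, at most one $v\in U$ satisfies $U\setminus\{v\}\subseteq N^-_D(v)$. If there is no such $v$, then $N(W)=N_D(U)\times V(E)$, which leaves at most $|\LL(D)|$ possibilities. Otherwise
\[
N(W)=\Bigl(\bigl(N_D(v)\cap N_D(U\setminus\{v\})\bigr)\times V(E)\Bigr)\cup\Bigl(\{v\}\times N_E(W_v)\Bigr),
\]
which leaves at most $\gamma(D)|\LL(E)|$ possibilities for each $v$.

(c) Given a ladder with vertices $(u_i,u_i')$ and $(w_i,w_i')$, colour a pair $i<j$ red if $u_i\to w_j$ in $D$, and blue otherwise. A red clique gives a ladder in $D$ of the same length. In a blue clique, $u_i=w_j$ and $u_i'\to w_j'$ for all $i<j$. So $u_i=w_i$, and hence $u'_i\not\to w'_i$, for every index $i$ of the clique other than the first and last. These indices give a ladder in $E$. There is therefore no monochromatic clique of size $\ell+2$, and Ramsey's theorem applies.
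\end{proof}

\section{Lower Bound}\label{seclower}

By Lemmas~\ref{lattice} and~\ref{subst}, we should look for an oriented graph in which both $\alpha$ and $\gamma$ are tiny compared with the number of vertices. Most of this section is spent proving that one exists.

\begin{prop}\label{gadget}
For every $\delta>0$ there are integers $\ell,K\ge2$ with the following property. For every sufficiently large power $k$ of $K$, there is an oriented graph $D$ with $k$ vertices and no ladder of length $\ell$, such that $\alpha(D)\le k^\delta$ and $\gamma(D)\le k^\delta$.
\end{prop}

The two requirements pull in opposite directions. If there were no transitive triangles then $\gamma(D)\le2$, but every out-neighbourhood would be independent, forcing $\alpha(D)\ge\Omega(\sqrt k)$. So we need many transitive triangles, all of a very restricted kind. Each arc will have one of a bounded number of types, and in a transitive triangle $u\to v\to w$, $u\to w$, the arc $uw$ will repeat the type of one of the other two arcs. We first build a large graph $G$ with this property whose independent sets have small density. We then obtain $D$ by sampling from $G$.

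Fix $\delta>0$ and a prime $q\ge36/\delta$. Let $\mathcal P$ be the set of points of the $3$-dimensional projective space over $\FF_q$. Each plane has $m:=q^2+q+1$ points, any three planes have a common point, and each point lies in less than a $1/q$ fraction of the planes. By Ramsey's theorem there is an integer $r$ such that every colouring of the pairs from $[r]$ with $q^2$ colours has a monochromatic clique of size $m+3$. Put
\[
M:=3mqr.
\]
A \emph{type} is a pair $a=(\pi,h)$, where $\pi$ is a plane and $h\colon\pi\to\{0,1,2,\dots\}$ satisfies $\sum_{p\in\pi}h(p)\le M$. Let $T$ be the number of types, and note that $T\ge q$. By Dirichlet's theorem there is an odd prime $Q_0\equiv1\pmod T$. All these numbers depend only on $\delta$. Let $Q$ be a sufficiently large power of $Q_0$, and set
\[
\Sigma:=\FF_Q^2,\qquad k:=Q^{qM/3},\qquad K:=Q_0^{qM/3}.
\]

Let $S:=\{(x,x^2):x\in\FF_Q\setminus\{0\}\}\subseteq\Sigma$. The non-zero $T$-th powers form a subgroup of index $T$ in $\FF_Q^*$. Index its cosets by the types, and let $S_a$ consist of the points $(x,x^2)$ with $x$ in the coset indexed by $a$. The sets $S_a$ partition $S$.

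\begin{lem}\label{parabola}
The following statements hold.
\begin{enumerate}
\item[(a)] If $s,s'\in S$ then $s+s'\notin S\cup\{0\}$.
\item[(b)] For distinct $z,z'\in\Sigma$, the sets $z+S$ and $z'+S$ have at most one common element.
\item[(c)] For every type $a$ and every non-trivial character $\chi$ of the additive group $\Sigma$, we have $|\EE_{s\in S_a}\chi(s)|\le\lambda:=4T/\sqrt Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that $x^2+y^2\ne(x+y)^2$ when $xy\ne0$, as $Q$ is odd. For (b), a non-zero difference $(x-y,x^2-y^2)$ determines $x-y\ne0$ and $x+y$, and so determines $x$ and $y$.

For (c), write $\chi(x,x')=\psi(\beta x+\beta'x')$, where $\psi$ is a non-trivial character of $\FF_Q$ and $(\beta,\beta')\ne(0,0)$. If $g$ lies in the coset indexed by $a$, then
\[
\EE_{s\in S_a}\chi(s)=\frac1{Q-1}\sum_{y\ne0}\psi\bigl(\beta gy^T+\beta'g^2y^{2T}\bigr).
\]
The polynomial has degree $T$ or $2T$, which is coprime to $Q$. By Lemma~\ref{weil}, the absolute value is at most $((2T-1)\sqrt Q+1)/(Q-1)\le\lambda$.
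\end{proof}

We can now define $G$. A vertex $u$ of $G$ consists of
\begin{itemize}
\item a \emph{word} $u_p\in\Sigma^{qM+1}$ for each point $p\in\mathcal P$, and
\item a \emph{tag} $u^a\in[Q^M]$ for each type $a$.
\end{itemize}
For a type $a=(\pi,h)$, let $\key_a(u)$ consist of the tag $u^a$ together with the first $h(p)$ letters of $u_p$ for each $p\in\pi$. Let $\nxt_a(u)\in\Sigma^\pi$ be the vector whose $p$-coordinate is letter number $h(p)+1$ of $u_p$. There is an arc $u\to w$ \emph{of type $a$} if
\[
\key_a(u)=\key_a(w)\qquad\text{and}\qquad\nxt_a(w)-\nxt_a(u)\in(S_a)^\pi.
\]

\begin{lem}\label{triangle}
$G$ is an oriented graph, and each arc has exactly one type. If $u\to v$, $v\to w$ and $u\to w$ have types $a$, $b$ and $c$ respectively, then $c\in\{a,b\}$.
\end{lem}

\begin{proof}
For distinct words $x,y$, let $\partial(x,y):=y_i-x_i$, where $i$ is the first position at which they differ. If $u\to w$ has type $a=(\pi,h)$, then $u_p\ne w_p$ and $\partial(u_p,w_p)\in S_a$ for every $p\in\pi$. So there are no loops. Any two planes meet, the sets $S_a$ are disjoint, and $S\cap(-S)=\emptyset$ by Lemma~\ref{parabola}(a). Hence types are unique and there are no $2$-cycles.

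For the last claim, choose a point $p$ on the planes of all three types $a,b,c$. Say $u_p$ and $v_p$ first differ at position $i$, and $v_p$ and $w_p$ first differ at position $j$. If $i<j$ then $\partial(u_p,w_p)=\partial(u_p,v_p)\in S_a$, so $c=a$. If $j<i$ then likewise $c=b$. If $i=j$, then Lemma~\ref{parabola}(a) shows that $u_p$ and $w_p$ first differ at position $i$ and that $\partial(u_p,w_p)\notin S$, which is impossible.
\end{proof}

\begin{lem}\label{oneladder}
If all the arcs $u_i\to w_j$ with $i<j$ of a ladder in $G$ have the same type, then the ladder has length at most $m+2$.
\end{lem}

\begin{proof}
Let the type be $a=(\pi,h)$, and suppose that the length is $s\ge m+3$. The vertices $u_1,\dots,u_{s-1},w_2,\dots,w_s$ all have the same value of $\key_a$. For $1<i<s$ we have $u_i\not\to w_i$, so some coordinate of $\nxt_a(w_i)-\nxt_a(u_i)$ lies outside $S_a$. As $s-2>m$, the same coordinate $p$ works for two indices $i<j$. Write $\bar x$ for the $p$-coordinate of $\nxt_a(x)$. Then $\bar u_1\ne\bar u_i$, because $\bar w_i-\bar u_1\in S_a$ and $\bar w_i-\bar u_i\notin S_a$. Similarly $\bar w_j\ne\bar w_s$, because $\bar w_s-\bar u_j\in S_a$ and $\bar w_j-\bar u_j\notin S_a$. But both $\bar w_j$ and $\bar w_s$ lie in $(\bar u_1+S)\cap(\bar u_i+S)$, contrary to Lemma~\ref{parabola}(b).
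\end{proof}

An arc of a given type depends on one tag and at most $M+m$ letters. The next lemma says that avoiding all arcs is nevertheless as costly as fixing a constant times $qM$ letters. This gain of a factor $q$ drives the construction.

\begin{lem}\label{independent}
Every independent set in $G$ has size less than $|V(G)|/k$.
\end{lem}

\begin{proof}
Suppose otherwise. By averaging, we can fix all the tags so that the resulting independent set $X$ has density at least $1/k$ in $(\Sigma^{qM+1})^{\mathcal P}$. A \emph{cylinder} $C$ is a subset of this space obtained by prescribing, for each $p\in\mathcal P$, the first $h(p)$ letters of the word at $p$, for some $h(p)\ge0$. Write $\|C\|:=\sum_ph(p)$ and $d(C):=|X\cap C|/|C|$.

Let $\kappa:=Q^{1/3}$, so that $k=\kappa^{qM}$. Choose a cylinder $C$ that maximises $d(C)\kappa^{-\|C\|}$. Comparison with the whole space gives $d(C)\kappa^{-\|C\|}\ge\kappa^{-qM}$. Hence $X\cap C\ne\emptyset$ and $\|C\|\le qM$. Each point lies in less than a $1/q$ fraction of the planes, so some plane $\pi$ satisfies $\sum_{p\in\pi}h(p)\le M$. Thus $a:=(\pi,h|_\pi)$ is a type, and $\key_a$ is constant on $X\cap C$.

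Let $f\colon\Sigma^\pi\to\mathbb R_{\ge0}$ be the density, relative to the uniform distribution, of $\nxt_a(u)$ for a uniformly random $u\in X\cap C$. For $J\subseteq\pi$, let $f_J$ be its marginal density on $\Sigma^J$. Each value of $f_J$ equals $d(C')/d(C)$ for a cylinder $C'$ with $\|C'\|=\|C\|+|J|$. The choice of $C$ therefore gives $f_J\le\kappa^{|J|}$.

A character of $\Sigma^\pi$ is a tuple $\chi=(\chi_p)_{p\in\pi}$ of characters of $\Sigma$, and its \emph{support} is the set of $p$ for which $\chi_p$ is non-trivial. Put $\hat f(\chi):=\EE(f\bar\chi)$. By Parseval's identity,
\[
\sum_{\operatorname{supp}\chi\subseteq J}|\hat f(\chi)|^2=\EE(f_J^2)\le\kappa^{|J|}\,\EE(f_J)=\kappa^{|J|}.
\]
Let $z\in\Sigma^\pi$ and $s\in(S_a)^\pi$ be uniform and independent. By Lemma~\ref{parabola}(c),
\[
\EE\bigl(f(z)f(z+s)\bigr)=\sum_\chi|\hat f(\chi)|^2\prod_{p\in\pi}\EE\,\chi_p(s_p)
\ge1-\sum_{\emptyset\ne J\subseteq\pi}(\lambda\kappa)^{|J|}=2-(1+\lambda\kappa)^m.
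\]
This is positive for large $Q$, since $\lambda\kappa=4TQ^{-1/6}$. So there are $u,w\in X\cap C$ with $\nxt_a(w)-\nxt_a(u)\in(S_a)^\pi$. Then $u\to w$, a contradiction.
\end{proof}

\begin{lem}\label{sample}
$G$ has an induced subgraph $D$ with $k$ vertices, such that $\alpha(D)\le Q^{12M}$ and any two vertices of $D$ agree in fewer than $q$ tags.
\end{lem}

\begin{proof}
Fix a type $a=(\pi,h)$, a value of $\key_a$, and a vector $z\in\Sigma^\pi$. Among the vertices with this key, let $A$ be the set of those with $\nxt_a=z$, and let $B$ be the set of those with $\nxt_a\in z+(S_a)^\pi$. Every pair in $A\times B$ is an arc, and every arc belongs to such a \emph{biclique} $A\times B$. The number of bicliques is at most
\[
T\cdot Q^M\cdot Q^{2M}\cdot Q^{2m}\le t:=Q^{6M}.
\]
An independent set avoids one side of each biclique. Conversely, deleting one side of each biclique leaves an independent set. So $G$ has at most $2^t$ maximal independent sets.

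Choose $k$ vertices of $G$ uniformly and independently. By Lemma~\ref{independent}, the probability that at least $t$ of the choices lie in a common independent set is at most
\[
2^t\binom kt k^{-t}\le\frac{2^t}{t!}.
\]
The probability that two of the choices agree in at least $q$ tags is at most $k^2T^qQ^{-qM}=T^q/k$. Both bounds tend to $0$ as $Q\to\infty$, so there is an outcome in which neither event occurs. The chosen vertices are then distinct, as $T\ge q$. Let $D$ be the subgraph they induce.

Let $X$ be an acyclic set in $D$. A directed path in $X$ uses each biclique at most once. Indeed, if it used arcs $uw$ and later $u'w'$ from the same biclique, then the arc $u'w$ would close a directed cycle. So directed paths in $X$ have at most $t$ arcs. Classifying the vertices of $X$ by the length of a longest path in $X$ that ends there splits $X$ into at most $t+1$ independent sets. Hence $|X|\le(t+1)(t-1)<Q^{12M}$.
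\end{proof}

\begin{lem}\label{links}
The graph $D$ in Lemma~\ref{sample} satisfies $\gamma(D)\le Q^M$.
\end{lem}

\begin{proof}
All neighbourhoods in this proof are taken in $D$. Fix a vertex $v$. For each other vertex $x$, let $\tau(x)$ be the set of types $a$ with $\key_a(x)=\key_a(v)$. A key includes a tag, so $|\tau(x)|<q$. We claim that
\begin{equation}\label{local}
\text{if $u\in N^-(v)$, $w\in N(v)$ and $u\to w$ has type $c$, then $c\in\tau(u)\cap\tau(w)$.}
\end{equation}
Indeed, by Lemma~\ref{triangle}, one of the arcs $u\to v$ and $v\to w$ also has type $c$. So $u$, $v$ and $w$ have the same value of $\key_c$.

Let $u\in N^-(v)$. By \eqref{local}, the set $N(v)\cap N(u)$ is determined by $\tau(u)$ and the vectors $\nxt_c(u)$ for $c\in\tau(u)$. So there are at most $(1+TQ^{2m})^q$ such sets.

Next we show that there is no ladder of length $r$ with every $u_i\in N^-(v)$ and every $w_i\in N(v)$. Suppose there is one. Fix an ordering of the types. Colour each pair $i<j$ by the positions that the type of $u_i\to w_j$ occupies in $\tau(u_i)$ and in $\tau(w_j)$. This uses at most $q^2$ colours, so there is a monochromatic clique of size $m+3$. On this clique, the type of $u_i\to w_j$ is a function of $i$ alone, and also a function of $j$ alone. It is therefore constant, contrary to Lemma~\ref{oneladder}.

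Finally, consider a set $N(v)\cap N(I)$ with $I\subseteq N^-(v)$, and take $I=\{u_1,\dots,u_s\}$ to be minimal among the sets giving this intersection. By minimality, for each $i$ some $w_i\in N(v)$ lies in $N(I\setminus\{u_i\})$ but not in $N(u_i)$. These vertices form a ladder, so $s<r$. The number of sets $N(v)\cap N(I)$ is thus at most
\[
\bigl(1+(1+TQ^{2m})^q\bigr)^r\le Q^{3mqr}=Q^M,
\]
since $Q$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gadget}]
By Lemmas~\ref{sample} and~\ref{links}, both $\alpha(D)$ and $\gamma(D)$ are at most $Q^{12M}=k^{36/q}\le k^\delta$. Choose $\ell$ so that every colouring of the pairs from $[\ell]$ with $T$ colours has a monochromatic clique of size $m+3$. By Lemma~\ref{oneladder}, $D$ has no ladder of length $\ell$. Both $\ell$ and $K$ depend only on $\delta$, and $k=K^i$ when $Q=Q_0^i$.
\end{proof}

Our main theorem, which implies \eqref{main}, follows by repeated substitution.

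\begin{thm}\label{lower}
For every $\varepsilon>0$ there is an integer $h$ such that, for all sufficiently large $n$, some lattice with at most $n$ elements and height at most $h$ has dimension at least $n^{1-\varepsilon}$.
\end{thm}

\begin{proof}
We may assume that $\varepsilon<1$. Apply Proposition~\ref{gadget} with $\delta:=\varepsilon/3$, and let $j:=\lceil\ell/\delta\rceil$. Let $k$ be the largest power of $K$ with $k^{(1+2\delta)j}\le n$, and let $D$ be the resulting graph on $k$ vertices. Define $D_1:=D$ and $D_{i+1}:=D[D_i]$, and let $L:=\LL(D_j)$.

By Lemma~\ref{lattice} and Lemma~\ref{subst}(b), we have $|\LL(D_1)|\le(k+1)^\ell$ and
\[
|\LL(D_{i+1})|\le(k+1)^\ell+k^{1+\delta}\,|\LL(D_i)|.
\]
Since $k$ is large,
\[
|L|\le j(k+1)^\ell k^{(1+\delta)(j-1)}\le k^{\ell+(1+\delta)j}\le k^{(1+2\delta)j}\le n.
\]
By Lemma~\ref{subst}(c) and Lemma~\ref{lattice}, the height of $L$ is bounded in terms of $\ell$ and $j$, and hence in terms of $\varepsilon$. Finally, $D_j$ has $k^j$ vertices, and $\alpha(D_j)\le k^{\delta j}$ by Lemma~\ref{subst}(a). Since $(Kk)^{(1+2\delta)j}>n$, Lemma~\ref{lattice} gives
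\[
\dim(L)\ge k^{(1-\delta)j}\ge K^{-j}\,n^{(1-\delta)/(1+2\delta)}.
\]
As $(1-\delta)/(1+2\delta)>1-3\delta$, this is at least $n^{1-\varepsilon}$ for large $n$.
\end{proof}

\section{Upper Bound}\label{secupper}

The following lemma lets us cut a lattice into pieces and treat each piece as a smaller lattice. It is the only step of the upper bound that uses meets and joins.

\begin{lem}\label{piece}
Let $L$ be a lattice.
\begin{enumerate}
\item[(a)] If $U$ is an up-set, $b\notin U$ and $Y=\up b\setminus U$, then $\dim(L,Y)\le\dim(Y^+)\le F(|Y|+1)$, where $Y^+$ is the lattice obtained by adding a new greatest element to $Y$.
\item[(b)] If $W$ is a down-set, $b\notin W$ and $X=\dn b\setminus W$, then $\dim(X,L)\le F(|X|+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By duality it suffices to prove (a). The set $Y$ is closed under meets, so $Y^+$ is indeed a lattice. Define $\varphi\colon L\to Y^+$ by letting $\varphi(x):=x\vee b$ if $x\vee b\notin U$, and letting $\varphi(x)$ be the new greatest element otherwise. This map is order-preserving, because $U$ is an up-set. If $y\in Y$ then $\varphi(y)=y$, and $\varphi(x)\le y$ implies $x\le y$. Now apply Lemma~\ref{pullback}.
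\end{proof}

Cutting all of $L$ into pieces gains nothing. The saving comes from arranging that the pieces miss almost all of a largest antichain.

\begin{thm}\label{upper}
There is a constant $C$ such that every lattice with $n\ge16$ elements has dimension at most
\[
C\,\frac{n\log\log n}{\log n}.
\]
\end{thm}

\begin{proof}
Let $\rho(x):=\log\log x/\log x$. For $x\ge16$, the function $\rho(x)$ is decreasing and $x\rho(x)$ is increasing. Let $n_0$ be a sufficiently large absolute constant, and choose $C\ge13$ so that the theorem holds for $n<n_0$. The estimates below do not require $n_0$ to depend on $C$. Suppose that $L$ is a smallest counterexample, with $n\ge n_0$ elements and dimension $d$. Write $\rho:=\rho(n)$ and $g:=\log^4n$. Thus $d>Cn\rho$, while $F(s)\le Cs\rho(s)$ for $16\le s<n$. By Lemma~\ref{width}, $L$ has an antichain $A$ with $|A|\ge d$.

Start with $W=\emptyset$. While some $a\in A$ satisfies $|\dn a\setminus W|\ge n/g^3$, call $\dn a\setminus W$ a \emph{lower piece} and add it to $W$. The set $W$ is always a down-set. There are at most $g^3$ lower pieces, and each contains exactly one element of $A$. So at the end $|W\cap A|\le g^3$.

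Let $H$ be the set of all $x\notin W$ with $|\up x\cap A|\ge n/g^2$. Each $a\in A$ is above fewer than $n/g^3$ elements outside $W$. Double counting gives $|H|\le n/g$.

Now start with $U=\emptyset$. While some $b\notin W\cup H$ satisfies $|\up b\setminus U|\ge n/g$, call $\up b\setminus U$ an \emph{upper piece} and add it to $U$. The set $U$ is always an up-set, and it is disjoint from $W$. There are at most $g$ upper pieces, and each contains fewer than $n/g^2$ elements of $A$. So at the end $|U\cap A|\le n/g$.

Let $n_1,n_2,\dots$ be the sizes of all the pieces. The pieces are disjoint, there are at most $2g^3$ of them, and they miss all but $g^3+n/g$ elements of $A$. Hence
\begin{equation}\label{total}
\sum_i(n_i+1)\le n-d+3g^3+\frac ng\le n-d+\frac{2n}g<n.
\end{equation}
Each $n_i$ is at least $n/g^3\ge16$, so
\begin{equation}\label{ratio}
\frac{F(n_i+1)}{n_i+1}\le C\rho(n/g^3)\le\frac{C\log\log n}{\log n-12\log\log n}=\frac{C\rho}{1-12\rho}.
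\end{equation}

By subadditivity,
\[
d\le\dim(W,L)+\dim(L,U)+\dim(H,L)+\dim\bigl(L\setminus(W\cup H),L\setminus U\bigr).
\]
By Lemma~\ref{piece}, the first two terms sum to at most $\sum_iF(n_i+1)$. The third is at most $|H|\le n/g$. Each $x\notin W\cup H$ satisfies $|\up x\setminus U|<n/g$, so by Lemma~\ref{degree} the fourth is at most $\lceil2(n/g+1)\log n\rceil$. The last two terms therefore sum to at most $3n/\log^3n$. Using \eqref{total}, \eqref{ratio} and $d>13n\rho$, we obtain
\[
d\le Cn\rho\cdot\frac{1-13\rho+2/g}{1-12\rho}+\frac{3n}{\log^3n}.
\]
Dividing by $Cn\rho<d$ gives
\[
1<\frac{1-13\rho+2/g}{1-12\rho}+\frac{3}{\rho\log^3n}\le1-\rho+O\left(\frac1{\log^2n}\right),
\]
with an absolute implied constant. Since $\rho\ge1/\log n$, this is false for $n\ge n_0$.
\end{proof}

\section{Bounded Height}

For lattices of bounded height, a simpler decomposition saves a power of $n$. The case $h=3$ is essentially due to F\"uredi and Kahn~\cite{FK88}.

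\begin{thm}\label{height}
For each fixed $h\ge2$, every lattice with $n\ge2$ elements and height at most $h$ has dimension $O(n^{1-1/(h-1)}\log n)$.
\end{thm}

\begin{proof}
We use induction on $h$. A lattice of height at most $2$ is an antichain together with a least and a greatest element, so it has dimension at most $2$.

Let $h\ge3$, let $L$ have least element $\hat0$ and greatest element $\hat1$, and put $s:=n^{1-1/(h-1)}$. Start with $U=\{\hat1\}$. While some $b\ne\hat0$ satisfies $|\up b\setminus U|\ge s$, add the piece $Y=\up b\setminus U$ to $U$. Each piece avoids $\hat0$ and $\hat1$, so $Y^+$ has height at most $h-1$. By Lemma~\ref{piece}(a) and induction,
\[
\dim(L,Y)\le O\bigl(|Y|^{1-1/(h-2)}\log n\bigr)\le O\bigl(|Y|\,s^{-1/(h-2)}\log n\bigr).
\]
Summing over the pieces, and noting that $\dim(L,\{\hat1\})=0$, gives
\[
\dim(L,U)\le O\bigl(ns^{-1/(h-2)}\log n\bigr)=O(s\log n).
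\]
At the end, each $x\ne\hat0$ satisfies $|\up x\setminus U|<s$. Since $\dim(\{\hat0\},L)=0$, Lemma~\ref{degree} gives $\dim(L,L\setminus U)\le O(s\log n)$, as required.
\end{proof}

\section{Open Problems}

Theorems~\ref{lower} and~\ref{upper} determine the exponent of $F(n)$ but not its order of magnitude. Several questions remain.

\begin{itemize}
\item How fast does $n/F(n)$ grow? It is at least $\Omega(\log n/\log\log n)$ and at most $n^{o(1)}$. Does it exceed every fixed power of $\log n$?

\item What is the least height at which the exponent exceeds $1/2$? Our proof gives an enormous value. For height $4$, the exponent lies between $1/2$ and $2/3$.

\item Does every $n$-element geometric lattice have dimension at most $n^{1/2+o(1)}$? Projective planes show that this would be best possible.
\end{itemize}

\end{document}
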